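\documentclass[reqno]{amsart}

\usepackage{hyperref}
\usepackage{mathtools}
\usepackage{enumerate}

\title[A short proof for the mean-field dispersion process]{A short proof of quantitative convergence for the mean-field dispersion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\expo}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\pb}{\overline{p}}
\newcommand{\bpb}{\overline{\mathbf{p}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the convergence rates obtained by Cao and Yang for the mean-field dispersion process, for every value $\mu>0$ of the mean number of particles per site. In the difficult regime $\mu>1$, one differential inequality for the tails of the distribution replaces the analysis of a nonlinear Volterra equation. The argument also removes the polynomial prefactors from the exponential rates, except at a single value of $\mu$.
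\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long-time behavior of the mean-field dispersion process. The fraction $p_n(t)$ of sites that carry $n$ particles evolves according to
\begin{align}
	\label{eq:ode}
	p_n' = b_{n+1}p_{n+1} - b_n p_n - a\,(p_n - p_{n-1}), \qquad n \ge 0,
\end{align}
where $p_{-1} = 0$ and
\begin{align*}
	b_n \coloneqq n\mathbf 1_{\{n \ge 2\}}, \qquad a(t) \coloneqq \sum_{n \ge 0} b_n p_n(t).
\end{align*}
The unknown $\bp(t) = \{p_n(t)\}_{n \ge 0}$ takes values in the set $\cS$ of probability distributions on $\mathbb N = \{0,1,\dots\}$ with finite mean.

The limit of $\bp(t)$ is determined by the mean $\mu$ of $\bp(0)$. For $\mu \le 1$ it is the Bernoulli distribution $\bp^* = \{1-\mu,\mu,0,0,\dots\}$. For $\mu > 1$ it is the zero-truncated Poisson distribution $\bpb$, given by
\begin{align}
	\label{eq:poisson}
	\pb_0 = 0, \qquad \pb_n = \frac{\nu^n}{n!\,(\expo^\nu - 1)} \quad (n \ge 1), \qquad \nu \coloneqq \mu + W_0(-\mu\expo^{-\mu}).
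\end{align}
Here $W_0$ is the principal Lambert function: for $x \ge -1/\expo$, the number $W_0(x)$ is the solution $w \ge -1$ of $w\expo^w = x$. We write $\langle t\rangle = \sqrt{1+t^2}$.

\begin{theorem}
	\label{thm:main}
	Let $\bp$ be a solution of \eqref{eq:ode} whose initial value has mean $\mu > 0$. The following bounds hold for all $t \ge 0$.
	\begin{enumerate}[\upshape i)]
		\item If $\mu < 1$ and $M_2 \coloneqq \sum_{n} n^2 p_n(0)$ is finite, then
		\begin{align*}
			\|\bp(t) - \bp^*\|_{\ell^1} \le 2M_2\,\expo^{-2(1-\mu)t}.
		\end{align*}
		\item If $\mu = 1$, then
		\begin{align*}
			\|\bp(t) - \bp^*\|_{\ell^1} \le \frac{4}{1+t}.
		\end{align*}
		\item If $1 < \mu < \frac{\expo}{\expo-1}$, then
		\begin{align*}
			\|\bp(t) - \bpb\|_{\ell^1} \le C\expo^{-\nu t}.
		\end{align*}
		\item If $\mu \ge \frac{\expo}{\expo-1}$, then
		\begin{align*}
			\|\bp(t) - \bpb\|_{\ell^1} \le
			\begin{cases}
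				C\langle t\rangle\expo^{-t}, & \mu = \frac{\expo}{\expo-1},\\
				C\expo^{-t}, & \mu > \frac{\expo}{\expo-1}.
			\end{cases}
		\end{align*}
	\end{enumerate}
	The constant $C$ depends only on $\mu$.
\end{theorem}

This contains the main theorem of Cao and Yang \cite[Theorem 1]{CY}, with the same dependence of the constants. Their statement assumes a finite second moment in ii) as well. It has the rate $\langle t\rangle^{1/2}\expo^{-\nu t}$ in iii), and the rate $\langle t\rangle^{K+1/2}\expo^{-t}$ for some $K = K(\mu) > 0$ in iv). We obtain i) and ii) in Corollary \ref{cor:under}, and iii) and iv) in Corollary \ref{cor:over}. The proofs use no result from the works cited below.

\subsection{Origin of the model}

The dispersion process is due to Cooper, McDowell, Radzik, Rivera and Shiraga \cite{CMRRS}. In its continuous-time version on a complete graph, a particle that is alone on its site does not move. Every other particle is \emph{active} and jumps at rate one to a uniformly chosen neighbor. A site with $n$ particles therefore loses one at rate $b_n$. On a large graph it gains one at a rate close to $a$, the number of active particles per site. This leads formally to \eqref{eq:ode}, which we take as our starting point.

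\subsection{Review of related work}

For $\mu > 1$, the proof in \cite{CY}, which is the only one we know of, solves a transport equation for the generating function of $\bp$ and arrives at a nonlinear Volterra equation. The solution of that equation is shown to converge, first without a rate, then at a stretched exponential rate, and then at an exponential rate that is improved by iteration. Parseval's identity and a Poisson tail bound carry the result back to $\ell^1$.

We work directly with the $\ell^1$ distance $D(t)$ between the tails of $\bp(t)$ and those of $\bpb$, which is their $1$-Wasserstein distance. The argument rests on the three relations
\begin{align}
	\label{eq:summary}
	D' \le -D + 2p_0, \qquad p_0' = -a\,p_0, \qquad |a - \nu| \le D,
\end{align}
the first of which is proved and used in integrated form. Since $a \ge \mu - 1$, the first two make $D$ integrable in time. The last two then give $p_0 \le C\expo^{-\nu t}$, and the first turns this into the theorem.

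Comparing tails is an established technique. Lauren\c{c}ot and Mischler \cite{LM} used it to prove uniqueness for the Becker--D\"oring equations. The closest precedent is the work of Esenturk and Vel\'azquez \cite[Section 4]{EV} on exchange-driven growth, a family of equations that includes \eqref{eq:ode}. For a class of kernels with monotonicity properties, they prove exponential convergence by showing that the tails of two solutions with equal mass approach each other. Lemma \ref{lem:key} adapts this method to the degenerate rates $b_0 = b_1 = 0$, which produce the source term $2p_0$ in \eqref{eq:summary}.

Wasserstein contraction for nonlinear birth--death processes has also been proved by coupling, by Thai \cite{Thai} and by Wang and Zhao \cite{WZ}. Their criteria require the death rate minus the birth rate to be strictly increasing in $n$, which fails here between $n=0$ and $n=1$. The Wasserstein distance appears in \cite[Appendix A]{CY} too, with an exponentially growing bound that serves to prove uniqueness.

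For $\mu \le 1$ the original argument is already short. We keep its two ideas, namely the evolution of the second moment and the inequality $p_0' \le -p_0^2$ at $\mu = 1$, and only shorten the passage to $\ell^1$.

\subsection{Organization of the paper}

Section \ref{sec:elementary} rewrites \eqref{eq:ode} in terms of tails and checks that $\bpb$ is stationary. Section \ref{sec:under} treats $\mu \le 1$, and Section \ref{sec:over} treats $\mu > 1$. Section \ref{sec:conclusion} contains closing comments. Appendix \ref{app:uniqueness}, which is not needed for Theorem \ref{thm:main}, shows that the same estimate gives uniqueness.

\section{Elementary properties of the system}
\label{sec:elementary}

By a \textbf{solution} we mean a map $\bp\colon[0,\infty) \to \cS$ that is continuous for the norm $\sum_n (1+n)|p_n|$, and whose components are $C^1$ and satisfy \eqref{eq:ode}. In particular, $a$ is continuous and nonnegative. Every classical solution in the sense of \cite[Section 2]{CY}, where existence is discussed, is a solution in this sense. The tails of $\bp$ are
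\begin{align*}
	T_n \coloneqq \sum_{k \ge n} p_k, \qquad n \ge 0.
\end{align*}
Thus $T_0 = 1$, and $\sum_{n \ge 1} T_n$ is the mean of $\bp$.

\begin{lemma}
	\label{lem:tails}
	Every solution satisfies
	\begin{align}
		\label{eq:tails}
		T_n' = a\,p_{n-1} - b_n p_n, \qquad n \ge 1.
	\end{align}
	Its mean $\mu$ is constant in time, and $a = \mu - p_1$.
\end{lemma}

\begin{proof}
	Since $T_n = 1 - p_0 - \dots - p_{n-1}$, adding the first $n$ equations of \eqref{eq:ode} gives \eqref{eq:tails}. In integral form,
	\begin{align}
		\label{eq:tails-int}
		T_n(t) + \int_0^t b_n p_n \dd s = T_n(0) + \int_0^t a\,p_{n-1} \dd s.
	\end{align}
	All terms are nonnegative, so we may sum over $n \ge 1$ under the integrals. Both integrals become $\int_0^t a \dd s < \infty$, so the mean is conserved. Finally, $a = \sum_{n \ge 2} n p_n = \mu - p_1$.
\end{proof}

\begin{proposition}
	\label{prop:equilibrium}
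	Let $\mu > 1$. Then $\nu > 0$, and $\bpb$ is a stationary solution with mean $\mu$ and $\sum_n b_n\pb_n = \nu$. Moreover, $\nu - 1$ has the same sign as $\mu - \frac{\expo}{\expo-1}$.
\end{proposition}

\begin{proof}
	The definition of $W_0$ gives $\nu \ge \mu - 1 > 0$ and $(\nu-\mu)\expo^{\nu-\mu} = -\mu\expo^{-\mu}$, that is,
	\begin{align*}
		\mu = \frac{\nu}{1 - \expo^{-\nu}}.
	\end{align*}
	The right-hand side is the mean of $\bpb$. It is strictly increasing in $\nu$ and equals $\frac{\expo}{\expo-1}$ at $\nu = 1$, which proves the last claim. By \eqref{eq:poisson}, we have $b_n\pb_n = \nu\pb_{n-1}$ for all $n \ge 0$. Summing gives $\sum_n b_n\pb_n = \nu$, and these two identities show that the right-hand side of \eqref{eq:ode} vanishes at $\bpb$.
\end{proof}

\section{Underpopulated case: Decay of the number of active particles}
\label{sec:under}

Let $0 < \mu \le 1$. Subtracting the total mass from the mean gives
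\begin{align}
	\label{eq:excess}
	p_0 - (1-\mu) = \sum_{n \ge 2}(n-1)p_n.
\end{align}
Together with $\mu - p_1 = a$, this yields
\begin{align}
	\label{eq:2a}
	\|\bp - \bp^*\|_{\ell^1} = \sum_{n \ge 2}(n-1)p_n + a + \sum_{n \ge 2}p_n = 2a.
\end{align}
It is therefore enough to bound $a$.

\begin{theorem}
	\label{thm:under}
	If $\mu < 1$ and $M_2 < \infty$, then $a(t) \le M_2\,\expo^{-2(1-\mu)t}$. If $\mu = 1$, then $a(t) \le 2/(1+t)$.
\end{theorem}

\begin{proof}
	Suppose first that $\mu < 1$, and set
	\begin{align*}
		\cE \coloneqq \sum_{n \ge 2} n(n-1)p_n = \sum_{n \ge 1} 2(n-1)T_n.
	\end{align*}
	Then $a \le \cE$ and $\cE(0) \le M_2$. Multiplying \eqref{eq:tails-int} by $2(n-1)$ and summing over $n \ge 1$, we find
	\begin{align*}
		\cE(t) + 2\int_0^t \cE \dd s = \cE(0) + 2\mu\int_0^t a \dd s.
	\end{align*}
	Hence $\cE$ is finite and locally absolutely continuous, and $\cE' = -2\cE + 2\mu a \le -2(1-\mu)\cE$ almost everywhere. It follows that $a(t) \le \cE(t) \le M_2\,\expo^{-2(1-\mu)t}$.

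	Suppose now that $\mu = 1$. Since $n-1 \le n \le 2(n-1)$ for $n \ge 2$, identity \eqref{eq:excess} shows that $p_0 \le a \le 2p_0$. Thus $p_0' = -a\,p_0 \le -p_0^2$. As $p_0(0) \le 1$, we get $p_0(t) \le 1/(1+t)$, and so $a(t) \le 2/(1+t)$.
\end{proof}

\begin{corollary}
	\label{cor:under}
	Parts {\upshape i)} and {\upshape ii)} of Theorem \ref{thm:main} hold.
\end{corollary}

\begin{proof}
	Combine Theorem \ref{thm:under} with \eqref{eq:2a}.
\end{proof}

\section{Overpopulated case: Contraction of the tails}
\label{sec:over}

\subsection{Comparison of two solutions}

Let $\bp$ and $\tilde\bp$ be two solutions with the same mean $\mu > 0$. Quantities attached to $\tilde\bp$ carry a tilde. Set
\begin{align*}
	u_n \coloneqq T_n - \tilde T_n, \qquad D \coloneqq \sum_{n \ge 1}|u_n| \le 2\mu.
\end{align*}
From the definition of the tails and from $a = \mu - p_1$, we have
\begin{align}
	\label{eq:dictionary}
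	u_0 = 0, \qquad u_1 = \tilde p_0 - p_0, \qquad p_n - \tilde p_n = u_n - u_{n+1}, \qquad a - \tilde a = u_2 - u_1.
\end{align}
In particular,
\begin{align}
	\label{eq:controls}
	\|\bp - \tilde\bp\|_{\ell^1} \le 2D, \qquad |a - \tilde a| \le D.
\end{align}

The next lemma is the main step. The increments $b_n - b_{n-1}$ for $n \ge 1$ are $0,2,1,1,\dots$, and the extra unit at $n = 2$ exactly absorbs the contribution of $u_2$ to the nonlinear term.

\begin{lemma}
	\label{lem:key}
	For all $t \ge 0$,
	\begin{align}
		\label{eq:key}
		D(t) \le \expo^{-t}D(0) + 2\int_0^t \expo^{-(t-s)}\,|p_0(s) - \tilde p_0(s)| \dd s.
	\end{align}
\end{lemma}

\begin{proof}
	We subtract the equations \eqref{eq:tails} for the two solutions and use \eqref{eq:dictionary}. For $n \ge 1$,
	\begin{align*}
		u_n' &= a\,(p_{n-1} - \tilde p_{n-1}) - b_n(p_n - \tilde p_n) + (a - \tilde a)\,\tilde p_{n-1}\\
		&= a\,(u_{n-1} - u_n) + b_n(u_{n+1} - u_n) + (u_2 - u_1)\,\tilde p_{n-1}.
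	\end{align*}
	The function $|u_n|$ is locally Lipschitz, with $|u_n|' = \sgn(u_n)\,u_n'$ almost everywhere. Since $a$, $b_n$ and $\tilde p_{n-1}$ are nonnegative,
	\begin{align*}
		|u_n|' \le a\,\bigl(|u_{n-1}| - |u_n|\bigr) + b_n\bigl(|u_{n+1}| - |u_n|\bigr) + \bigl(|u_1| + |u_2|\bigr)\,\tilde p_{n-1}.
	\end{align*}
	Fix $N \ge 2$, let $D_N \coloneqq \sum_{n=1}^N |u_n|$, and sum over $1 \le n \le N$. The first terms telescope to $-a|u_N| \le 0$. The last terms add up to at most $|u_1| + |u_2|$. The middle terms give
	\begin{align*}
		\sum_{n=2}^N n\bigl(|u_{n+1}| - |u_n|\bigr)
		&= N|u_{N+1}| - 2|u_2| - \sum_{n=3}^N |u_n|\\
		&= N|u_{N+1}| - D_N + |u_1| - |u_2|.
	\end{align*}
	The terms $\pm|u_2|$ cancel, and almost everywhere
	\begin{align}
		\label{eq:truncated}
		D_N' + D_N \le 2|u_1| + N|u_{N+1}|.
	\end{align}
	The boundary term satisfies $N|u_{N+1}| \le \sum_{k > N} k\,(p_k + \tilde p_k)$. It is therefore at most $2\mu$, and at each time it tends to $0$ as $N \to \infty$. Multiply \eqref{eq:truncated} at time $s$ by $\expo^{s-t}$, integrate over $[0,t]$, and let $N \to \infty$. Dominated convergence gives \eqref{eq:key}.
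\end{proof}

\subsection{Quantitative convergence to equilibrium}

We now let $\mu > 1$ and take $\tilde\bp = \bpb$, as Proposition \ref{prop:equilibrium} allows. Then $\tilde p_0 = 0$ and $\tilde a = \nu$.

\begin{theorem}
	\label{thm:over}
	Let $A \coloneqq 2\mu + \frac{2}{\mu-1}$. For all $t \ge 0$,
	\begin{align}
		\label{eq:over}
		D(t) \le 2\mu\,\expo^{-t} + 2\expo^{A}\int_0^t \expo^{-(t-s)}\expo^{-\nu s} \dd s.
	\end{align}
\end{theorem}

\begin{proof}
	We have $p_0' = -a\,p_0$ and $a = \mu - p_1 \ge \mu - 1$, so $p_0(t) \le \expo^{-(\mu-1)t}$. Using \eqref{eq:controls} and integrating \eqref{eq:key} over $t \ge 0$, we obtain
	\begin{align}
		\label{eq:integrable}
		\int_0^\infty |a - \nu| \dd t \le \int_0^\infty D \dd t \le D(0) + 2\int_0^\infty p_0 \dd t \le A.
	\end{align}
	Consequently,
	\begin{align*}
		p_0(t) = p_0(0)\exp\left(-\int_0^t a \dd s\right) \le \expo^{A}\expo^{-\nu t}.
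	\end{align*}
	Inserting this bound into \eqref{eq:key} proves \eqref{eq:over}.
\end{proof}

\begin{corollary}
	\label{cor:over}
	Parts {\upshape iii)} and {\upshape iv)} of Theorem \ref{thm:main} hold.
\end{corollary}

\begin{proof}
	By \eqref{eq:controls}, $\|\bp - \bpb\|_{\ell^1} \le 2D$. If $\nu = 1$, the integral in \eqref{eq:over} equals $t\expo^{-t}$. Otherwise it equals
	\begin{align*}
		\frac{\expo^{-\nu t} - \expo^{-t}}{1-\nu} \le \frac{\expo^{-\min\{\nu,1\}t}}{|1-\nu|}.
	\end{align*}
	By Proposition \ref{prop:equilibrium}, the cases $\nu < 1$, $\nu = 1$ and $\nu > 1$ correspond to $\mu$ being less than, equal to and greater than $\frac{\expo}{\expo-1}$. Both $A$ and $\nu$ depend only on $\mu$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
	\label{rem:sharp}
	Estimate \eqref{eq:integrable} also gives
	\begin{align*}
		\|\bp(t) - \bpb\|_{\ell^1} \ge p_0(t) \ge p_0(0)\,\expo^{-A}\expo^{-\nu t}.
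	\end{align*}
	The rate in {\upshape iii)} is thus optimal for every initial value with $p_0(0) > 0$.
\end{remark}

\begin{remark}
	An integrable error is also what produces the exponent $\nu$ in \cite[Section 4.3]{CY}. There, integrability comes from the stretched exponential bound for the Volterra equation.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

All four rates follow from the tail equation \eqref{eq:tails}. For $\mu > 1$, the proof also explains the exponent $\min\{\nu,1\}$: the tails contract at rate $1$, up to a source proportional to the fraction of empty sites, and the empty sites fill up at asymptotic rate $\nu$. Cao and Yang ask for a natural Lyapunov functional in this regime. By Appendix \ref{app:uniqueness}, the distance $D$ to $\bpb$ is one. They also conjecture the exponent $\min\{\nu,2\}$, based on simulations and on a formal computation for data with finite second moment. Theorem \ref{thm:main} and Remark \ref{rem:sharp} confirm this exponent for $\nu < 1$. We do not address the conjecture for $\nu > 1$.

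\appendix

\section{Monotonicity of the distance and uniqueness of solutions}
\label{app:uniqueness}

Let $\bp$ and $\tilde\bp$ be two solutions with the same mean $\mu > 0$. Then $\sum_{n \ge 1}u_n = 0$, so $2|p_0 - \tilde p_0| = 2|u_1| \le D$. Lemma \ref{lem:key} gives
\begin{align*}
	\expo^{t}D(t) \le D(0) + \int_0^t \expo^{s}D(s) \dd s,
\end{align*}
and Gronwall's inequality yields $D(t) \le D(0)$. Since \eqref{eq:ode} is autonomous, $D$ is nonincreasing. In particular, a solution is determined by its initial value.

\end{document}
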